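# Fate of the SU(2)$_N$ Quantum Critical Point in Coupled Dipolar Boson Tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of $N$ weakly coupled tubes of dipolar bosons has been predicted to pass from a superfluid to a density wave through an SU(2)$_N$, or U(1)$\times\mathbb Z_N$, critical point. We determine the stability of this point for every $N$ at weak coupling. Apart from the tuning parameter, a single perturbation controls the transition: a Lorentz-violating operator of dimension $1+4/(N+2)$. A Ward identity fixes its coefficient, which does not vanish. The conformal point is therefore unstable for all $N\ge3$, and its scaling laws hold in a finite energy window. For three tubes the chiral Potts coupling is nonzero in both geometries, contrary to an earlier conjecture. Below the window the transition is described by a universal theory with no free parameter. We solve this theory at large $N$ and find a fluctuation-induced first-order transition.

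## I. Introduction

Dipolar interactions can push the Luttinger parameter $K$ of a one-dimensional Bose gas below one. In coupled tubes, hopping and intertube attraction are then both relevant, and they favor incompatible orders. We study their competition in the model

$$
\mathcal H=\sum_{n=1}^N\mathcal H_n-\sum_{b=(nm)}\int dx\,\big[J_\perp(\Psi_n^\dagger\Psi_m+{\rm H.c.})+U\rho_n\rho_m\big]. \tag{1}
$$

Here $\mathcal H_n$ describes a tube of bosons with $1/|x|^3$ repulsion, $J_\perp,U>0$, and the bonds $b$ form an open array or a ring. There is no lattice along the tubes. All tubes have the same density $\rho_0$, which in the open array requires a small potential on the outer tubes.

Lecheminant and Nonne [1] showed that, at $K=1/2$, the leading part of model (1) has a self-dual point with SU(2)$_N$ symmetry. They identified it with the transition between the superfluid and the charge-density wave (CDW). They left three questions about its stability open:

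- For $N=3$, a chiral Potts perturbation may be generated. They conjectured that it vanishes when the tubes form a triangle.
- For the open triple tube, the effect of a marginal coupling between the total and relative densities was not determined.
- For $N\ge5$, the parafermionic operator $\epsilon_2$ gives either a first-order transition or an intermediate phase [2], depending on an unknown sign.

Kuklov and Tsvelik [3] simulated a related lattice model at half filling. They found continuous transitions for $N=3,4$ and a first-order one for $N=5$. For $N=2$, the marginal coupling of the Ising energy to the density was analyzed in Refs. [4,5]. That such a coupling can destabilize a critical point is familiar from compressible magnets [6]. The chiral perturbation of $\mathbb Z_N$ parafermions was introduced by Cardy [7] and has since been studied for $N=3$ without a gapless boson [8].

In this paper we show that, in the tube system, the density coupling and the chiral perturbation are two components of one SU(2)$_N$ operator. Their ratio is universal and their strength is calculable. This disproves the conjecture, settles the second question, and shows that $\epsilon_2$ is subleading near $K=1/2$. At large $N$ it also decides the order of the transition.

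Section II treats general $N$, Sec. III the triple and double tubes, and Sec. IV the large-$N$ solution. Section V gives the conclusions and the limits of the analysis. Technical details are in the Appendix.

## II. Quantum phase transition in the general $N$ tube case

### A. Bosonization and the self-dual point

We set $\hbar$ and the sound velocity to one. At $K=1/2$ each tube is an SU(2)$_1$ theory with currents $\mathbf j_{nL,R}$, and its smooth density is $\rho_0+j^z_{nL}+j^z_{nR}$. The leading bond terms are $-g_dD_b-g_\perp S_b$, with

$$
D_b=\cos\sqrt{2\pi}(\varphi_n-\varphi_m),\qquad S_b=\cos\sqrt{2\pi}(\vartheta_n-\vartheta_m). \tag{2}
$$

The total currents $\mathbf I_{L,R}=\sum_n\mathbf j_{nL,R}$ generate two SU(2)$_N$ algebras. Their modes are defined by $2\pi I_L^a(z)=\sum_pI^a_{L,p}z^{-p-1}$, and similarly on the right.

The sum $D_b+S_b$ is a singlet of both algebras, and $D_b-S_b$ is the $zz$ component of a spin-$(1,1)$ tensor [1]. The self-dual theory $\mathcal H^*$, defined by $K=1/2$ and $g_d=g_\perp=g$, is thus Lorentz invariant and retains both current algebras.

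We adopt two premises from Ref. [1] and do not rederive them.

**(P1)** $\mathcal H^*$ opens a gap $\Delta$ in the coset sector. Below $\Delta$ it reduces to the SU(2)$_N$ Wess-Zumino-Witten (WZW) model.

**(P2)** The difference $g_d-g_\perp$ drives the transition:

$$
\sum_b(D_b-S_b)\to A\,\Phi^{zz},\qquad A\neq0. \tag{3}
$$

Here $\Phi^{ab}$ is the unit-normalized spin-1 primary field, of dimension $4/(N+2)$. Its component $\Phi^{zz}$ is the thermal operator $\epsilon_1$ of the $\mathbb Z_N$ parafermions [9].

The arrow denotes the low-energy expansion of an operator in the theory $\mathcal H^*$. It respects all the symmetries of $\mathcal H^*$. It therefore preserves the conformal spin $s$ and the SU(2) spins $(j_L,j_R)$, and it commutes with the modes $I^a_p$.

The small parameter is

$$
\eta=\Delta/\rho_0,
$$

with $J_\perp$ and $U\rho_0$ both of order $\Delta$. We let $\eta\to0$ at fixed $N$, taking the detunings $K-1/2$ and $g_d/g_\perp-1$ to be of order $\eta$. Powers of $\ln\eta$ are omitted in power counting.

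### B. A selection rule

An operator of dimension $d$ that appears at order $k$ in $J_\perp$ and $U$ has strength $\eta^{d+k-2}$ at the scale $\Delta$. The corrections to $\mathcal H^*$ of order $\eta$ are the two detunings and the following three classes.

| Origin | $(k,d)$ | Tubes involved | Largest chiral weight if $s=0,\pm1$ |
|---|---|---|---|
| Anharmonicity of a tube | $(0,3)$ | one | $2$ |
| Forward scattering, corrections to the bond terms | $(1,2)$ | two | $3/2$ |
| Second-order processes | $(2,1)$ | any | $1$ |

The nonanalytic $q^2\ln q$ part of the dipolar interaction has dimension four and enters at order $\eta^2$.

*Every correction of order $\eta$ with $|s|\le1$ has $j_L,j_R\le1$.*

To see this, recall that a state of spin $j$ in SU(2)$_1$ has weight at least $j^2$. A total spin of two or more thus needs weight at least 4 on one tube, and at least 2 on two tubes. This covers the first two rows of the table and the detunings. An operator in the last row is either a current or has weights $(\frac12,\frac12)$. In the second case it contains exactly two spin-$\frac12$ fields. This proves the statement.

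We now list the relevant operators of the WZW model. Conservation of particle number and momentum requires $I^z_{L,0}=I^z_{R,0}=0$, so only modules of integer spin $j$ occur. An operator with $|s|\ge2$ has dimension at least two and is not relevant. Up to the exchange $L\leftrightarrow R$, the candidates are:

1. the primaries $\epsilon_j$, with $s=0$, spins $(j,j)$ and dimension $2j(j+1)/(N+2)$;
2. the current $I^z_L$;
3. the level-one left descendants of the spin-$j$ primary, with $s=1$, $j_R=j$ and $j_L\in\{j-1,j,j+1\}$.

The selection rule leaves only $j=1$ in the first and third families, and it excludes $j_L=2$. The level-one space contains a single triplet, so the descendant with $j_L=1$ is the total derivative $\partial\Phi^{zz}$. What remains is the descendant with $j_L=0$ and its mirror image:

$$
\mathcal O_L=I^a_{L,-1}\Phi^{az},\qquad \mathcal O_R=I^a_{R,-1}\Phi^{za}. \tag{4}
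$$

Parity gives them equal coefficients. To order $\eta$, the relevant part of the low-energy Hamiltonian is therefore

$$
\boxed{\ \mathcal H_{\rm eff}=\mathcal H_{{\rm SU(2)}_N}+\int dx\,\big[t\,\Phi^{zz}+\delta\,(\mathcal O_L+\mathcal O_R)-\mu\,(I^z_L+I^z_R)\big].\ } \tag{5}
$$

The coupling $\delta$ has renormalization-group (RG) eigenvalue

$$
y=\frac{N-2}{N+2}, \tag{6}
$$

which is positive for every $N\ge3$.

### C. Ward identity and value of the coupling

The coefficient $\delta$ can be found without solving the coset sector. The idea is the one that fixes the cubic terms of a Luttinger liquid through density derivatives [10].

Expand the same microscopic Hamiltonian around the density $\rho_0+\rho'$ instead of $\rho_0$. This is the shift $\varphi_n\to\varphi_n+\sqrt{2\pi}\,\rho'x$. It adds $N\rho'/2$ to each $I^z_{L,R}$ and multiplies $I_L^\pm(z)$ by $e^{\pm2\pi\rho'z}$. On neutral local operators it acts as

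$$
\exp\big[2\pi\rho'(I^z_{L,1}+I^z_{R,1})\big].
$$

In the Appendix we show that

$$
I^z_{L,1}\mathcal O_L=I^z_{R,1}\mathcal O_R=\frac{N+4}{2}\,\Phi^{zz}. \tag{7}
$$

The shift therefore changes $t$ by $2\pi(N+4)\delta\rho'$, which gives

$$
\boxed{\ \delta=\frac{1}{2\pi(N+4)}\,\frac{\partial t}{\partial\rho_0}.\ } \tag{8}
$$

To evaluate the derivative, normalize $D_b$ and $S_b$ at a fixed length $\ell\simeq1/\Delta$. They have dimensions $2K$ and $1/(2K)$, so

$$
g_d=U\rho_0^2\,c_d(K)\,(\rho_0\ell)^{-2K},\qquad g_\perp=J_\perp\rho_0\,c_\perp(K)\,(\rho_0\ell)^{-1/2K}. \tag{9}
$$

The amplitudes $c_{d,\perp}$ are properties of a single tube. At $K=1/2$, with $K'=dK/d\rho_0$,

$$
\rho_0\frac{\partial}{\partial\rho_0}\ln\frac{g_d}{g_\perp}=1+\rho_0K'\Big[\partial_K\ln\frac{c_d}{c_\perp}-4\ln(\rho_0\ell)\Big]. \tag{10}
$$

To first order in the detunings,

$$
t=-\tfrac12A\,(g_d-g_\perp)+B\,(K-\tfrac12).
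$$

The remaining contributions to $t$ have density derivatives smaller by a factor $\eta$. The ratio $B/(Ag)$ is a pure number of the theory $\mathcal H^*$. It contains no large logarithm, because the operators are normalized at $\ell$. Combining Eqs. (8) and (10), we find

$$
\delta=\frac{A\,g\,K'}{\pi(N+4)}\Big[\ln\frac1\eta+O(1)\Big]. \tag{11}
$$

For dipolar bosons $K$ decreases with the density [11]. The interpolation formula $K\simeq(1+0.73\rho_0r_0)^{-1/2}$, with $r_0$ the dipolar length, gives $\rho_0K'\simeq-3/16$ at $K=1/2$.

Hence $\delta\neq0$ at weak coupling, for every $N$ and in both geometries. If $K$ were independent of the density, the first term of Eq. (10) would still give $\delta\ne0$.

### D. The weak-coupling limit

For $N\ge3$, the coupling $\delta$ becomes strong at the energy

$$
E_*=|\delta|^{1/y}\sim\Delta\,\Big(\eta\ln\frac1\eta\Big)^{\frac{N+2}{N-2}}. \tag{12}
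$$

An operator with eigenvalue $y_i$ that first appears at order $\eta^n$ has strength $\eta^{\,n-y_i/y}$ at this scale. Every operator omitted from Eq. (5) falls in one of four groups:

- The scalars $\epsilon_j$ with $j\ge2$ have $n\ge2$ and $y_i\le2y-4/(N+2)$.
- The other relevant operators with $s=\pm1$ have $n\ge2$ and $y_i\le y$.
- Marginal operators, which renormalize velocities and the Luttinger parameter, have $n\ge1$ and $y_i=0$.
- Irrelevant operators have $n\ge0$ and $y_i<0$.

In every case the exponent $n-y_i/y$ is positive. In particular, the strength of $\epsilon_2$ at $E_*$ is only $\eta^{4/(N-2)}$, so its sign does not decide the nature of the transition.

This remains true for larger detunings $a\ll1$, as long as $a\ll\eta^{(N-4)/(N-2)}$. The reason is that the coefficient of $\epsilon_2$ is of order $a^2$.

Model (5) is thus asymptotically exact as $\eta\to0$, and it has no free parameter. The value of $|\delta|$ sets the unit of energy. Its sign is reversed by $(\varphi,\vartheta)\to(-\varphi,-\vartheta)$. The density shift of Sec. II C trades $\mu$ for $t$, which is the one variable that crosses the transition.

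The SU(2)$_N$ power laws, such as $\langle\Psi^\dagger(x)\Psi(0)\rangle\sim x^{-3/(N+2)}$, hold for $1/\Delta\ll x\ll1/E_*$. They do not describe the longest distances.

## III. Triple-tube and double-tube systems

### A. Parafermionic content

The operator $\mathcal O_L$ splits into a part that contains the U(1) current and a part that lies in the $\mathbb Z_N$ sector (see the Appendix):

$$
\mathcal O_L=2\pi\,\frac{N+4}{N}\,I^z_L\,\epsilon_1+\sqrt{\frac{(N+4)(N-2)}{N}}\;\chi_L. \tag{13}
$$

Here $\chi_L$ is a unit-normalized parafermionic primary with weights $\big(\frac{N+4}{N+2},\frac2{N+2}\big)$. It is the chiral operator of Ref. [7].

Let $\tilde\rho=(I^z_L+I^z_R)/N$ be the density fluctuation per tube. Equations (8) and (13) give

$$
\delta(\mathcal O_L+\mathcal O_R)=\frac{\partial t}{\partial\rho_0}\left[\tilde\rho\,\epsilon_1+\frac1{2\pi}\sqrt{\frac{N-2}{N(N+4)}}\,(\chi_L+\chi_R)\right]. \tag{14}
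$$

The first term has the same dimension as the second. It is absent from the effective theory of Ref. [1].

This term also gives a thermodynamic check of the instability, of the kind used in Ref. [6]. Scaling of $\mathbb Z_N$ type would produce a term $-|t|^{(N+2)/N}$ in the ground-state energy. With $t$ linear in $\rho_0$, the energy would then fail to be convex in the density for $N>2$.

### B. Triple tubes

For $N=3$, $\chi_L$ is the Potts field $\Phi_{(7/5,2/5)}$. Its coupling is

$$
\delta_{\rm Potts}=\frac{1}{2\pi\sqrt{21}}\,\frac{\partial t}{\partial\rho_0}\neq0 \tag{15}
$$

in both the open and the triangular geometry. The conjecture that it vanishes for the triangle is therefore false.

We can also project the particular operator considered in Ref. [1],

$$
\mathcal O^\triangle=\sum_b(\partial_x\varphi_n+\partial_x\varphi_m)\,S_b .
$$

Since $\partial_x\varphi_n=\sqrt{2\pi}(j^z_{nL}+j^z_{nR})$, we have

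$$
I^z_{L,1}\mathcal O^\triangle=\frac1{\sqrt{2\pi}}\sum_bS_b\;\to\;{\rm const}-\frac{A}{2\sqrt{2\pi}}\,\Phi^{zz}.
$$

By Eq. (7), the coefficient of $\mathcal O_L$ in $\mathcal O^\triangle$ is $-A/(7\sqrt{2\pi})$. By Eq. (13),

$$
\mathcal O^\triangle\to-\frac{A}{\sqrt{42\pi}}\big[\Phi_{(7/5,2/5)}+\Phi_{(2/5,7/5)}\big]+\dots \tag{16}
$$

The chiral amplitude thus vanishes only if the thermal amplitude $A$ does.

The permutation symmetry of the triangle gives no protection. Permutations of the tubes commute with $\mathbf I_{L,R}$, so they cannot distinguish $\Phi^{zz}$ from its descendant $\mathcal O_L$.

The symmetry that does forbid $\delta$ is the particle-hole transformation $(\varphi,\vartheta)\to(-\varphi,-\vartheta)$, which model (1) lacks. The half-filled model simulated in Ref. [3] has this symmetry, so its continuous transitions do not conflict with our result.

The marginal coupling between total and relative densities in the open triple tube belongs to the second row of the table, with $s=0$ or $\pm2$. It can only shift $t$ and the marginal couplings, and it causes no further instability.

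For three tubes $E_*\sim\Delta(\eta\ln\frac1\eta)^5$, so the window of SU(2)$_3$ scaling is very wide. Below it, the density coupling acts together with the chiral one. The physics there is not that of a chiral Potts model with a decoupled boson.

### C. Double tube

For $N=2$ the chiral term in Eq. (13) vanishes and $y=0$. Model (5) becomes the theory of Refs. [4,5] with equal Ising and phonon velocities.

Those works found a line of one-loop fixed points at equal velocities. Reference [5] expected the two-loop term to split the velocities, since no symmetry seemed to protect the line. The structure of Eq. (4) supplies such a protection.

Let $\mathcal O_L$ and $\mathcal O_R$ have independent couplings $\delta_L$ and $\delta_R$. The operator $\mathcal O_L$ has $s=1$ and spins $(0,1)$, while $\mathcal O_R$ has $s=-1$ and spins $(1,0)$. There are two consequences:

- The cubic monomial with $s=1$ is $\delta_L^2\delta_R$. It has $j_L=1$ and cannot renormalize $\delta_L$.
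- A velocity splitting has $s=2$ and spins $(2,0)$. The monomial $\delta_L^p\delta_R^q$ can generate it only if $p-q=2$ and $q\ge2$, that is, at sixth order.

A common velocity shift and a term $\kappa I^z_LI^z_R$ are generated at second order. They are removed by rescaling time and the boson. The same counting shows that this rescaling changes the splitting only at sixth order in $\delta$; for example, the first term linear in $\kappa$ is $\kappa\delta_L^3\delta_R$.

This reproduces the zeros of the one-loop equations (5) and (6) of Ref. [5] at equal velocities. It also shows that the two-loop coefficient, called $f(1)$ there, vanishes. That coefficient is scheme independent, because the one-loop flow of the velocity ratio has a double zero and the one-loop flow of the coupling vanishes at the same point.

## IV. Large number of tubes

We now solve model (5) at large $N$, with the limit $\eta\to0$ taken first. The WZW field $G\in{\rm SU(2)}$ is then semiclassical, and $1/N$ counts loops [12].

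### A. Classical degeneracy

Let $R$ be the rotation matrix associated with $G$. Put $\mathbf n=R\mathbf z$ and $\cos\beta=\mathbf z\cdot\mathbf n$, where $\mathbf z$ is the unit vector along the third axis. The CDW is $\beta=0$ and the superfluid is $\beta=\pi$. Intermediate angles describe coexistence of the two orders.

Write $\mathbf I_L=\frac N{4\pi}\mathbf l$, $\mathbf I_R=\frac N{4\pi}\mathbf r$ and $\Phi^{ab}=ZR^{ab}$. Define $\alpha=2\pi Z\delta$, with $Z$ evaluated at the scale $|\alpha|$, so that $|\alpha|\sim E_*$. The Hamiltonian density is

$$
h=\frac N{8\pi}\Big[\mathbf l^2+\mathbf r^2+2\alpha(\mathbf l\cdot\mathbf n+\mathbf z\cdot R\mathbf r)-2\mu(l_z+r_z)\Big]+Zt\cos\beta. \tag{17}
$$

Suppose for a moment that the two terms of Eq. (13) had independent strengths $\alpha_\parallel$ and $\alpha_\perp$. Minimizing over the currents would give the potential

$$
-\frac N{4\pi}(\alpha_\parallel^2-\alpha_\perp^2)\cos^2\beta+\text{terms linear in }\cos\beta .
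$$

The density coupling alone would then produce a first-order transition, and the chiral term alone an intermediate phase. The selection rule enforces $\alpha_\parallel=\alpha_\perp$, which is exactly the borderline between the two.

Define angular velocities by $(\partial_\nu G)G^{-1}=-\frac i2\boldsymbol\sigma\cdot\boldsymbol\omega_\nu$. Then $\boldsymbol\omega_x=\mathbf l+R\mathbf r$, and $\mathbf p=\mathbf l-R\mathbf r$ is $8\pi/N$ times the canonical momentum. Since $\mu$ can be traded for $t$, we choose $\mu=\alpha$. Up to a constant, Eq. (17) becomes

$$
h=\frac N{16\pi}\Big[\big(\mathbf p-2\alpha(\mathbf z-\mathbf n)\big)^2+\boldsymbol\omega_x^2\Big]+\tau\cos\beta,\qquad \tau=Zt+\frac{N\alpha^2}{2\pi}. \tag{18}
$$

At $\tau=0$, every constant $G$ is a classical ground state, with $\mathbf p=2\alpha(\mathbf z-\mathbf n)$. Its density per tube is

$$
\tilde\rho=\frac{l_z+r_z}{4\pi}=\frac{\alpha}{2\pi}(1-\cos\beta). \tag{19}
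$$

The order of the transition is therefore decided by quantum fluctuations.

### B. One-loop potential

The Lagrangian of Eq. (18) is the WZW Lagrangian plus

$$
\frac{N\alpha}{4\pi}\,\boldsymbol\omega_t\cdot(\mathbf z-\mathbf n)-\tau\cos\beta .
$$

In the transition region $\tau$ is of order $N^0$ and does not affect the fluctuation spectrum at this order. Put $w=\cos^2(\beta/2)$. The three normal modes around a constant $G$, derived in the Appendix, are

$$
\omega=|q|,\qquad \omega_\pm=\sqrt{q^2+M^2}\pm M,\qquad M^2=4\alpha^2w. \tag{20}
$$

With a momentum cutoff $\Lambda$, their zero-point energy density is

$$
\int_{-\Lambda}^{\Lambda}\frac{dq}{2\pi}\Big(\sqrt{q^2+M^2}-|q|\Big)=\frac{M^2}{4\pi}\Big(1+\ln\frac{4\Lambda^2}{M^2}\Big) \tag{21}
$$

up to a constant. The cutoff multiplies only a term linear in $\cos\beta$, which we absorb into a renormalized coupling $\tau_R$. The effective potential is

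$$
\boxed{\ V=\tau_R\cos\beta-\frac{\alpha^2}{\pi}\,w\ln w.\ } \tag{22}
$$

The nonlinear part of $V$ does not depend on the regularization, at this or any higher loop order. Each of the couplings $\delta$ and $\mu$ carries a single SU(2)$_L$ or SU(2)$_R$ vector index. A local term quadratic in them is therefore constant or linear in $R^{zz}=\cos\beta$. A term $\cos^2\beta$ needs four such couplings, or two factors of $t$, and is suppressed by the cutoff.

The function $-w\ln w$ is strictly concave and vanishes at both ends of $[0,1]$. The minimum of $V$ thus jumps from $\beta=0$ to $\beta=\pi$ when $\tau_R$ changes sign. **The transition is first order**, by the mechanism of Ref. [13]. The barrier and the density jump per tube are

$$
V_{\max}=\frac{\alpha^2}{\pi e},\qquad |\tilde\rho_{\rm SF}-\tilde\rho_{\rm CDW}|=\frac{|\alpha|}{\pi}\sim E_*. \tag{23}
$$

At a fixed mean density inside this interval, the system phase separates.

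Modulated states do not intervene. At $\tau_R=0$ the energy density to this order is $\frac N{16\pi}\boldsymbol\omega_x^2+V$. It is nonnegative and vanishes only in the two uniform phases. A domain wall has width of order $\sqrt N/|\alpha|$, much larger than $1/|\alpha|$, which justifies the use of a local potential. Higher loops are smaller by inverse powers of $N$ and cannot remove the barrier at large $N$.

## V. Concluding remarks

At weak coupling, the transition in $N\ge3$ dipolar tubes is governed by the SU(2)$_N$ WZW model perturbed by a single Lorentz-violating operator. Its coefficient is given by Eqs. (8) and (11). The U(1)$\times\mathbb Z_N$ theory of Ref. [1] describes the energy window $E_*\ll E\ll\Delta$. It can be the asymptotic critical theory only if $\partial t/\partial\rho_0$ vanishes, which requires particle-hole symmetry or an additional tuning. At large $N$ the transition is first order.

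The analysis has three limits:

- It uses premises (P1) and (P2), together with standard RG and $1/N$ expansions. It is not a mathematical construction of the ground state.
- The instability and Eqs. (5)–(16) hold for every $N\ge3$, but the first-order character is derived only for large $N$ and asymptotically small $\eta$. We have not determined the smallest $N$ for which it holds. For $N=3$, a continuous transition that is not Lorentz invariant remains possible.
- For $N\ge5$ and detunings larger than $\eta^{(N-4)/(N-2)}$, the operator $\epsilon_2$ takes over. We have not computed its sign there.

## Appendix

### 1. Current-algebra identities

We drop the label $L$ and write $|a\rangle=\Phi^{az}|0\rangle$. Then

$$
[I^a_p,I^b_q]=i\epsilon^{abc}I^c_{p+q}+\tfrac N2p\,\delta^{ab}\delta_{p+q,0},\qquad I^a_0|b\rangle=i\epsilon^{abc}|c\rangle .
$$

For $|\mathcal O\rangle=I^a_{-1}|a\rangle$ we obtain

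$$
I^b_1|\mathcal O\rangle=\tfrac N2|b\rangle-\epsilon^{bac}\epsilon^{cad}|d\rangle=\tfrac{N+4}2|b\rangle .
$$

This is Eq. (7). It also gives $\langle\mathcal O|\mathcal O\rangle=3(N+4)/2$.

The state $I^z_{-1}|z\rangle$ corresponds to $2\pi I^z_L\epsilon_1$. Its squared norm is $N/2$, and its overlap with $|\mathcal O\rangle$ is $(N+4)/2$. The orthogonal remainder

$$
|P\rangle=|\mathcal O\rangle-\tfrac{N+4}{N}\,I^z_{-1}|z\rangle
$$

has squared norm

$$
\langle P|P\rangle=\frac{3(N+4)}2-\frac{(N+4)^2}{2N}=\frac{(N+4)(N-2)}N .
$$

It is annihilated by $I^z_p$ for $p\ge0$, so it lies in the parafermionic sector. It is also annihilated by $L_1$, because $I^a_0|a\rangle=0$ and $I^z_0|z\rangle=0$. It is therefore a primary, which proves Eq. (13).

### 2. Fluctuation spectrum

Write $G=e^{-i\boldsymbol\sigma\cdot\boldsymbol\xi/2}G_0$ with $G_0$ constant. Then

$$
\boldsymbol\omega_t=\dot{\boldsymbol\xi}+\tfrac12\boldsymbol\xi\times\dot{\boldsymbol\xi}+\dots,\qquad \mathbf n=\mathbf n_0+\boldsymbol\xi\times\mathbf n_0+\dots
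$$

Up to a total derivative and cubic terms,

$$
\boldsymbol\omega_t\cdot(\mathbf z-\mathbf n)=\tfrac12(\mathbf z+\mathbf n_0)\cdot(\boldsymbol\xi\times\dot{\boldsymbol\xi}).
$$

The Wess-Zumino term is cubic, so the quadratic Lagrangian is

$$
\mathcal L_2=\frac N{16\pi}\Big[\dot{\boldsymbol\xi}^2-(\partial_x\boldsymbol\xi)^2+2\alpha(\mathbf z+\mathbf n_0)\cdot(\boldsymbol\xi\times\dot{\boldsymbol\xi})\Big].
$$

The component along $\mathbf z+\mathbf n_0$ has $\omega=|q|$. The two transverse components obey $\omega^2\mp2M\omega=q^2$, with $M=|\alpha|\,|\mathbf z+\mathbf n_0|=2|\alpha|\sqrt w$. This gives Eq. (20).

The logarithm in Eq. (21) can be checked independently. Contracting each current with the opposite factor of $R$ gives

$$
(I^a_LR^{az})(x)\,(I^b_RR^{zb})(0)\simeq-\frac{\cos\beta}{2\pi^2|x|^2}.
$$

Second-order perturbation theory in $\alpha$ then produces the energy density $(\alpha^2/\pi)\cos\beta\,\ln\Lambda$. This equals the $\beta$-dependent divergence of Eq. (21).
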